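\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bp}{\mathbf p}

\begin{document}

\title{An exponential bound on the dynamical tunneling time of a driven two component Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ condensed atoms in two modes whose tunnel coupling is modulated near resonance. Tunneling between the two period-one resonances of the mean-field map has been seen numerically. We prove that for small but fixed nonlinearity, large even $N$ and most parameter values, the transfer is complete and takes at most $e^{LN}$ periods, with $L$ independent of $N$. At exact resonance the geometric mean of the tunneling time is at most the instanton value $e^{SN}$ of the time-averaged Hamiltonian, up to an error in $S$ that vanishes with the nonlinearity. No term of the two mode Hamiltonian is discarded. For arbitrary nonlinearity and almost every driving frequency we obtain the weaker bound $\exp(CN^3\log N)$.
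\end{abstract}
\maketitle

\section{Introduction}

A quantum system can pass between regions of phase space that no classical trajectory connects, even when no energy barrier lies between them~\cite{davis}. This dynamical tunneling has been observed with cold atoms~\cite{exp}. Salmond, Holmes and Milburn~\cite{shm} found a collective version of it in a two mode Bose-Einstein condensate with modulated coupling. In a computation with $N=100$ atoms, a state placed on one period-one resonance reached its mirror image after about $310$ periods. They traced this to two Floquet states of opposite parity, whose eigenphase difference $\delta$ gives the tunneling time $n_t=\pi/\delta$.

Our goal is to prove that this transfer takes place, and to bound its duration as $N\to\infty$ with the mean-field dynamics held fixed. This requires a lower bound on $\delta$. For the ground state of a static double well such bounds rest on positivity~\cite{static}. A Floquet doublet has no such property, and its splitting can vanish~\cite{cdt}. Numerical and perturbative studies of driven condensates show both strong enhancement and strong suppression~\cite{strzys,watanabe,vanhaele}. Averaging over the drive does not settle the matter, since the neglected terms can change the splitting by an exponential factor~\cite{peano}.

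The theories of chaos-assisted and resonance-assisted tunneling~\cite{cat,rat} predict typical splittings, usually as geometric means, but they rely on approximations that are not controlled. Shudo~\cite{shudo} has recently reviewed them and asked in what sense non-integrability enhances tunneling. Rigorous quasimode constructions~\cite{ralston,popov} bound tunneling from above. The closest lower bounds we know are those of Fefferman, Shapiro and Weinstein~\cite{fsw} for static magnetic double wells. By analytic continuation in the large parameter $\lambda$ they obtain a splitting of at least $\exp(-\lambda^{1+\varepsilon})$ outside a set of density zero. We know of no earlier proof of an exponential lower bound for tunneling between resonance islands at fixed classical dynamics.

We prove such a bound here (Theorem~\ref{main}). At exact resonance it has an explicit exponent $S$, that of the integrable averaged model. In this sense the terms dropped by averaging cannot slow the tunneling in geometric mean. We take from Ref.~\cite{fsw} the idea of spreading a lower bound from a single point by analyticity. Two properties of the present model make that possible. At complex interaction the doublet continues into the dominant eigenvalues of the two parity sectors. At imaginary interaction the evolution preserves positivity, so that tunneling paths cannot cancel.

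Section~\ref{ham} gives the model and section~\ref{eom} its equations of motion. The resonances are constructed in section~\ref{semi}. The quantum results are stated and proved in section~\ref{qm}, and section~\ref{concl} discusses their limits.

\section{The Hamiltonian}
\label{ham}

The two mode model of Refs.~\cite{milburn,shm} is a spin $j=N/2$ with Hamiltonian $\hbar\Omega_0(1+\epsilon\cos\omega_Dt)J_z+2\hbar\kappa J_x^2$, where $2J_x$ is the population difference of the wells. We use the time $\tau=\omega_Dt$ and define a nonlinearity $g$ and a relative detuning $d$ by
\begin{equation}
g=\kappa N/\omega_D,\qquad \Omega_0/\omega_D=1+gd .
\end{equation}
In these units
\begin{equation}
H(\tau)=(1+gd)(1+\epsilon\cos\tau)J_z+gJ_x^2/j. \label{H}
\end{equation}
The Floquet operator $F$ propagates from $\tau=0$ to $2\pi$. It commutes with the parity $P=e^{i\pi J_z}$. Except in Theorem~\ref{strong} we take $N$ even, so that $P$ has eigenvalues $\pm1$, and we fix $0<\epsilon<1$.

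Put $\varphi(\tau)=\tau+\epsilon\sin\tau$ and write the state as $e^{-i\varphi J_z}\chi$. This leaves $F$ unchanged and gives
\begin{equation}
i\dot\chi=gK(\tau)\chi,\qquad K=d(1+\epsilon\cos\tau)J_z+J_\varphi^2/j,\qquad J_\varphi=J_x\cos\varphi-J_y\sin\varphi. \label{K}
\end{equation}
The mean of $e^{2i\varphi}$ is
\begin{equation}
\rho=\frac1{2\pi}\int_0^{2\pi}\cos(2\tau+2\epsilon\sin\tau)\,d\tau .
\end{equation}
This is the Bessel function of order two at $2\epsilon$, so $0<\rho<1$. With $A=(1+\rho)/2$ and $B=(1-\rho)/2$, the mean of $K$ is
\begin{equation}
\bar K=dJ_z+(AJ_x^2+BJ_y^2)/j .
\end{equation}
For $d=0$, instanton theory~\cite{spin} gives the top doublet of $\bar K$ a splitting of exponential order $e^{-SN}$, where
\begin{equation}
S=\operatorname{artanh}\sqrt{\rho/A}=\frac12\int_0^\pi\frac{\sqrt{\rho A}\,\sin\theta}{B+\rho\sin^2\theta}\,d\theta . \label{S}
\end{equation}
For weak modulation $S\approx\epsilon$. We use the instanton result only to interpret $S$. In our limit $|g|N\gg1$, the eigenphases wrap many times around the circle and $F$ cannot be replaced by $e^{-2\pi ig\bar K}$.

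Throughout we fix $0\le d_1<2A$. Constants $C,c>0$ never depend on $N$.

\section{The Equations of Motion}
\label{eom}

We need changes of variables that act in the same way on the quantum and mean-field equations. Let $a=\sum_wa_ww$ be a series in words $w$ in three noncommuting letters $x,y,z$, and set $\|a\|_s=\sum_w|a_w|s^{|w|}$. Substituting $\mathbf J/j$ for the letters gives an operator $\hat a$. Substituting a point $\mathbf n$ of the unit sphere gives its symbol $a(\mathbf n)$. In this notation $K=j\hat k$ for a quadratic polynomial $k$.

Let $G$ be a polynomial of degree at most two. The commutation relations and the Leibniz rule give $ij[\hat G,\hat a]=\widehat{\cD_Ga}$, with a derivation $\cD_G$ that does not depend on $j$. On symbols $\cD_G$ is the Hamiltonian vector field of $G$. It replaces each letter in turn by a polynomial of degree at most two, so $\|\cD_Ga\|_{s'}\le C\|G\|_4\|a\|_s/(s-s')$ for $2\le s'<s\le4$. Iterating this inequality shows that, for small $G$,
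\begin{equation}
\|e^{\cD_G}a-a\|_{s-1}\le C\|G\|_4\|a\|_s,\qquad s=3,4. \label{lie}
\end{equation}
The substitution $\chi=e^{-ij\hat G(\tau)}\chi'$ turns a Hamiltonian $j\hat h$ exactly into $j\hat h'$, where
\begin{equation}
h'=e^{\cD_G}h-\int_0^1e^{t\cD_G}\dot G\,dt. \label{change}
\end{equation}
On symbols this is the classical change of variables given by the time-one flow of $G$. All coefficients may be complex.

To pass from symbols to operator inequalities we use the SU(2) coherent states $|\mathbf n\rangle$, as in Ref.~\cite{lieb}. Define $T(f)=\frac{2j+1}{4\pi}\int f(\mathbf n)|\mathbf n\rangle\langle\mathbf n|\,d\mathbf n$.

\begin{lemma}\label{toep}
$\|\hat a-T(a)\|\le C\|a\|_2/j$.
\end{lemma}
\begin{proof}
Since $|\mathbf n\rangle$ is a highest weight vector, $J_k|\mathbf n\rangle\langle\mathbf n|=(jn_k+V_k)|\mathbf n\rangle\langle\mathbf n|$ for complex vector fields $V_k$ on the sphere that do not depend on $j$. Integration by parts gives $\|(J_k/j)T(f)-T(n_kf)\|\le C\|f\|_{C^1}/j$. By induction the error for a word $w$ is at most $C|w|^2/j$. Summing over words proves the claim.
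\end{proof}

\section{Semiclassical Dynamics}
\label{semi}

Take a real detuning $d_0\in[-d_1,d_1]$. The symbol of $\bar K/j$ is
\begin{equation}
\bar k=k_{\max}-A(z-z_0)^2-\rho y^2,\qquad z_0=\frac{d_0}{2A},\qquad k_{\max}=A+\frac{d_0^2}{4A}.
\end{equation}
It has two nondegenerate maxima $\bp_\pm=(\pm\sqrt{1-z_0^2},0,z_0)$, which are exchanged by parity. The function $k_{\max}-\bar k$ is comparable to the squared distance from $\{\bp_+,\bp_-\}$.

\subsection*{Resonances}

In the driven system these maxima become periodic orbits. We follow them to complex parameters and choose a frame in which they are at rest. Below, $\bar k$ and $\bar K$ always refer to $d_0$, and $\varkappa=|g|+|d-d_0|$.

\begin{lemma}\label{nf}
For complex $g,d$ with $\varkappa$ small there is a periodic change of variables $\chi=W(\tau)\chi'$ that turns $gK$ into
\begin{equation}
g\,[\,\bar K+ja_0(\tau)+j\hat a(\tau)\,],\qquad |a_0|+\|a\|_2\le C\varkappa .
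\end{equation}
Here $a_0$ is a scalar, and the symbol of $a$ vanishes together with its differential at $\bp_\pm$. All these objects are holomorphic in $(g,d)$. The operator $W$ commutes with $P$ and is unitary for real parameters.
\end{lemma}
\begin{proof}
First apply Eq.~(\ref{change}) with $G_1(\tau)$ equal to $g$ times the integral from $0$ to $\tau$ of the zero-mean part of $k$. By Eq.~(\ref{lie}) the result is $h_1=g(\bar k+O(\varkappa))$ in the norm $\|\cdot\|_3$.

In holomorphic coordinates $u$ near $\bp_+$, the period map of $h_1$ is $u\mapsto u+2\pi g(X(u)+O(\varkappa))$, where $X$ is the vector field of $\bar k$. The zero of $X$ at $\bp_+$ is nondegenerate. We apply the implicit function theorem to the displacement divided by $g$. This gives a periodic orbit $\mathbf r(\tau)$, holomorphic in the parameters and real when they are real, with $\mathbf r-\bp_+=O(\varkappa)$ and $\dot{\mathbf r}=O(|g|\varkappa)$.

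Next take $G_2=\xi_1(xy+yx)/2+\xi_2z$. Both terms are even under parity, and their vector fields are independent at $\bp_+$. We can therefore choose $\xi(\tau)$ so that the time-one flow of $G_2$ sends $\bp_+$ to $\mathbf r(\tau)$. Then $\xi=O(\varkappa)$ and $\dot\xi=O(|g|\varkappa)$, so Eq.~(\ref{change}) gives $h_2=g(\bar k+O(\varkappa))$ in the norm $\|\cdot\|_2$.

The point $\bp_+$ is a constant solution for $h_2$, hence a critical point at every time. By parity so is $\bp_-$, with the same critical value. Let $a_0$ be the value of $h_2/g-\bar k$ there, and put $a=h_2/g-\bar k-a_0$ and $W=e^{-ij\hat G_1}e^{-ij\hat G_2}$.
\end{proof}

For real $g\neq0$, the point $\mathbf r(0)$ and its mirror image are elliptic fixed points of the Poincar\'e map. They are the period-one resonances of Ref.~\cite{shm}, here at small nonlinearity.

\section{Quantum Dynamics}
\label{qm}

Suppose $\phi_\pm$ are normalized eigenvectors of $F$ with parities $\pm1$, whose eigenphases differ by $\delta\in[0,\pi]$. The state $\psi=(\phi_++\phi_-)/\sqrt2$ then satisfies
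\begin{equation}
|\ip{P\psi}{F^n\psi}|^2=\sin^2(n\delta/2).
\end{equation}
At the integer nearest to $n_t=\pi/\delta$ it has reached its mirror image with probability $1-O(\delta^2)$. To average over the nonlinearity on a scale $\sigma$ we use the Cauchy distribution
\begin{equation}
d\Pi_\sigma(g)=\frac{\sigma\,dg}{\pi(g^2+\sigma^2)} .
\end{equation}

\begin{theorem}\label{main}
There is an interval $I=[-g_1,g_1]$, with $g_1>0$ depending only on $\epsilon$ and $d_1$, for which the following hold as $N\to\infty$ through even values.

(i) For each $d\in[-d_1,d_1]$ there is a closed set $\cG=\cG(N,d)\subset I$ with $|I\setminus\cG|\to0$. For $g\in\cG$ there is a doublet $\phi_\pm$ as above, with $\delta\le N^{-5}$ and $\ip{\psi}{\mathbf J\psi}/j-\mathbf r(0)\to0$. The limits are uniform. To leading order $\psi$ is the Gaussian packet carried by the resonance.

(ii) For every $\eta>0$ there is $L$ such that, for all large $N$, this doublet has
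\begin{equation}
n_t\le e^{LN}
\end{equation}
for all $g\in I$ outside a set of measure at most $\eta$. This holds for $d=0$, and for all $d\in[-d_1,d_1]$ outside a set of measure at most $\eta$. The exceptional sets may depend on $N$.

(iii) Let $d=0$ and $\eta>0$. For every sufficiently small $\sigma>0$ and all $N\ge N_0(\sigma,\eta)$ there is $\cG'\subset\cG$ with $\Pi_\sigma(\cG')\ge1-\eta$ and
\begin{equation}
\int_{\cG'}\log n_t\;d\Pi_\sigma\le(S+\eta)N. \label{mean}
\end{equation}
\end{theorem}

In part (iii), $\sigma$ is fixed before $N$ grows. The proof occupies the next four subsections.

\subsection*{The doublet}

Let $\lambda_{\max}$ be the top eigenvalue of $\bar K$, and put $M_0=\lambda_{\max}-\bar K\ge0$. We identify the eigenvectors of $j-\bp_+\!\cdot\mathbf J$ with the oscillator states $|n\rangle$, $0\le n\le N$. In this Holstein-Primakoff representation $jk_{\max}-\bar K$ is a band matrix. It converges entrywise to an oscillator Hamiltonian $\bar Q$ with levels $\ell_0+n\nu$, where $\nu=2\sqrt{A\rho(1-z_0^2)}$. The next lemma is the usual harmonic approximation; see Ref.~\cite{deleporte} for a general version.

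\begin{lemma}\label{gap}
We have $jk_{\max}-\lambda_{\max}\to\ell_0$. In each parity sector the lowest eigenvalue of $M_0$ tends to zero, and for large $N$ the next is at least a constant $c_0>0$.
\end{lemma}
\begin{proof}
For bounded $n$ and $m$, the overlap of $|n\rangle$ with $P|m\rangle$ is exponentially small. Trial vectors $f\pm Pf$ therefore bound each low eigenvalue of $jk_{\max}-\bar K$ in a sector from above by the corresponding level of $\bar Q$, up to $o(1)$.

Conversely, take eigenvectors in one sector with bounded eigenvalues. By Lemma~\ref{toep} their Husimi distributions have second moment $O(1/j)$ about $\{\bp_\pm\}$. Up to an arbitrarily small error they are thus of the form $f\pm Pf$, with $f$ in the span of a fixed finite set of the $|n\rangle$. Along a subsequence the vectors $f$ converge, and orthogonality is preserved. The limits are eigenvectors of $\bar Q$, because the matrices are banded and $\bar Q$ is essentially self-adjoint on finite vectors. This gives the matching lower bounds. The argument allows $d_0$ to vary with $N$, so the convergence is uniform.
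\end{proof}

After Lemma~\ref{nf}, and removal of a scalar, the Schr\"odinger equation reads
\begin{equation}
\dot\chi=igM\chi,\qquad M=M_0+R(g,\tau),\qquad R=-j\hat a. \label{M}
\end{equation}
If $V$ is its period map, then
\begin{equation}
F=\exp\Big(-ig\int_0^{2\pi}(\lambda_{\max}+ja_0)\,d\tau\Big)\,W(0)VW(0)^{-1}. \label{FV}
\end{equation}

Write $\|Y\|_*=\|(M_0+1)^{-1/2}Y(M_0+1)^{-1/2}\|$. On the sphere $|a|\le C\varkappa(k_{\max}-\bar k)$, and Lemmas~\ref{toep} and \ref{gap} give $jT(k_{\max}-\bar k)\le M_0+C$. The Cauchy-Schwarz inequality in the integral defining $T(a)$, together with Lemma~\ref{toep}, gives $\|R\|_*\le C\varkappa$. When $d$ is real we take $d_0=d$. Cauchy's estimate then yields
\begin{equation}
\|\partial_g(gR)\|_*\le C|g|. \label{dR}
\end{equation}

\begin{lemma}\label{doublet}
Let $\alpha>0$. If $g_1$ is small enough, part (i) of Theorem~\ref{main} holds. Moreover, for large $N$ and $g\in\cG$, the members of the doublet correspond to unit Floquet solutions $f_\pm(\tau)$ of Eq.~(\ref{M}) with $\ip{f_\pm}{M_0f_\pm}\le\alpha$ for all $\tau$.
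\end{lemma}
\begin{proof}
We build a quasimode in the standard way~\cite{ralston}. We then isolate it by means of level velocities, in the spirit of Ref.~\cite{gomes}.

On Schwartz vectors of the oscillator, truncated at $n=N$, the Holstein-Primakoff expansion gives
\begin{equation}
M\sim m_j+Q+\sum_{k\ge1}j^{-k/2}Q_k .
\end{equation}
Here $m_j\to0$ is a constant, $Q=\bar Q-\ell_0+O(g)$ is a quadratic form in the oscillator operators plus a scalar, and $Q_k$ has degree at most $k+2$. Terms of order $j$ and $j^{1/2}$ are absent because the symbol vanishes to second order at $\bp_+$. The expansion can be summed over the words in $a$, since the remainder for a word grows only polynomially with its length.

The linear flow of $gQ$ is elliptic, with rotation angle $2\pi g\nu(1+O(g))$ per period. Its Floquet solutions are Hermite functions $f_n(\tau)$ in slightly squeezed variables. Up to a phase, $f_0(\tau)$ is within $O(g)$ of the ground state of $\bar Q$. Perturbation theory about $f_0$ through order $j^{-7}$ involves only $n\le42$. For small $g_1$ and $g\ne0$, none of the $f_n$ with $1\le n\le 42$ has the same multiplier as $f_0$. The recursion can therefore be solved.

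We obtain an approximate solution $f(\tau)$ and a smooth real phase $E(g)$. For large $N$ the normalized vectors $f(0)\pm Pf(0)$ satisfy the equation $V\chi=e^{iE}\chi$ to within $N^{-6}$. The Feynman-Hellmann formula for $gQ$ gives $|E'|\le Cg_1+o(1)$, and also $\ip{f}{M_0f}\le Cg_1+o(1)$. These estimates are uniform on $g_*\le|g|\le g_1$ for any fixed $g_*>0$. We let $g_*$ tend to zero slowly enough that they persist.

Let $\cG$ consist of those $g$ in this range for which each sector has at most one eigenphase at distance less than $N^{-4}$ from $E$ modulo $2\pi$. For $g\in\cG$ the spectral theorem gives an eigenvector in each sector within $O(N^{-2})$ of the quasimode. Its eigenphase is within $O(N^{-6})$ of $E$. Since $\|M_0\|\le CN$, the bounds on $\delta$ and on $\ip{f_\pm}{M_0f_\pm}$ follow. The mean spin of $W(0)f(0)$ tends to $\mathbf r(0)$, by Eq.~(\ref{lie}) and Lemma~\ref{toep}.

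It remains to measure the complement of $\cG$. In one sector, choose the eigenphases $E_k(g)$ and the orthonormal Floquet solutions $\chi_k$ analytically in $g$. Then
\begin{equation}
E_k'=\int_0^{2\pi}\ip{\chi_k}{\partial_g(gM)\chi_k}\,d\tau .
\end{equation}
By Lemma~\ref{gap}, the expectations of $M_0$ in any two orthonormal vectors sum to at least $c_0$. With Eq.~(\ref{dR}) this gives
\begin{equation}
c\le(E_k+E_l-2E)'\le CN\qquad(k\ne l)
\end{equation}
for small $g_1$. Hence $E_k$ and $E_l$ both lie in the window only on a set of measure $O(N\cdot N^{-4})$. There are $O(N^2)$ pairs, so $|I\setminus\cG|\le2g_*+C/N$.
\end{proof}

\subsection*{Complex interaction}

We call an eigenvalue \emph{dominant} if it is algebraically simple and all others in its sector have smaller modulus.

\begin{lemma}\label{cone}
The following holds for all sufficiently small $\alpha$, the threshold depending only on $c_0$. In one parity sector let $H_0(\tau)$ be Hermitian. Let $f$ be a unit solution of $\dot f=iH_0f$, with $f(2\pi)$ parallel to $f(0)$ and $\ip{f}{M_0f}\le\alpha$ for all $\tau$. Let $b=\operatorname{Im}\zeta\in(0,\alpha]$, $|\operatorname{Re}\zeta|\le b$ and $\|Y(\tau)\|_*\le\alpha b$. Then the period map $V$ of
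\begin{equation}
\dot\chi=i(H_0+\zeta M_0+Y)\chi
\end{equation}
has a dominant eigenvalue with modulus in $[\frac12,2]$. Its unit eigenvector $\chi$ satisfies $|\ip{f(0)}{\chi}|^2>\frac12$.
\end{lemma}
\begin{proof}
Write a solution as $\chi=uf+w$ with $u\in\mathbb C$ and $w\perp f$. Put $\Phi=|u|^2-\|w\|^2$ and $q^2=\ip{w}{M_0w}$. We have $q^2\ge(c_0-\alpha)\|w\|^2$ and $|\ip{f}{M_0w}|\le\sqrt\alpha\,q$. The term $H_0$ conserves $\Phi$, so
\begin{equation}
\tfrac12\dot\Phi=\operatorname{Re}\,i\ip{uf-w}{(\zeta M_0+Y)(uf+w)}\ge bq^2-C\sqrt\alpha\,b\,(|u|^2+q^2).
\end{equation}
For small $\alpha$ this implies $\dot\Phi+\frac12c_0b\,\Phi\ge\frac14c_0b\|\chi\|^2$. Consequently the Hermitian form $\Phi(V\chi)-e^{-\pi c_0b}\Phi(\chi)$ is positive definite.

By the inertia theorem for the Stein equation~\cite{lancaster}, $V$ has no eigenvalue of modulus $e^{-\pi c_0b/2}$. The number outside that circle, counted with multiplicity, equals the number of positive squares of $\Phi$, which is one. The corresponding eigenvector has $\Phi>0$. Finally $\frac{d}{d\tau}\|\chi\|^2\le2\alpha b\|\chi\|^2$, so $\|V\|\le2$.
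\end{proof}

We fix a small $\alpha$ and then a small $g_1$. Wherever both sectors of $F$ have dominant eigenvalues $\mu_\pm$, we define the holomorphic function
\begin{equation}
Z(g,d)=\tfrac15(1-\mu_-/\mu_+).
\end{equation}
The scalar in Eq.~(\ref{FV}) cancels from this ratio, so $|Z|\le1$ wherever Lemma~\ref{cone} applies. We use two cases.

(a) Let $g=i\sigma$ with $\sigma>0$ small, and let $d$ lie in a small fixed complex neighborhood of $[-d_1,d_1]$. Take $H_0=0$, $\zeta=g$ and $Y=gR$, with $f$ the lowest state of $M_0$ in the sector.

(b) Let $d$ be real, $|g|\le g_1$ and $\operatorname{Im}g>\operatorname{dist}(\operatorname{Re}g,\cG)$. Let $g'\in\cG$ be nearest to $\operatorname{Re}g$. Take $H_0=g'M(g')$, $\zeta=g-g'$ and $Y=gR(g)-g'R(g')$, with $f=f_\pm$ from Lemma~\ref{doublet}. The bound on $Y$ follows from Eq.~(\ref{dR}).

In case (b), every reference vector $f(0)$ is within $O(\sqrt\alpha)$ of the lowest state of $M_0$, up to a phase. Now let $g$ tend to a point of $\cG$. Any limit of dominant eigenvectors has nonzero overlap with the doublet member there. Since the limiting $V$ is unitary, the two have the same eigenvalue. Thus $|Z|$ has the boundary value $|1-e^{i\delta}|/5$, and
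\begin{equation}
\log n_t\le\log(1/|Z|)\qquad\text{on }\cG. \label{bdry}
\end{equation}

\subsection*{Imaginary interaction}

Set $d=0$ and $g=i\sigma$. We realize the spin on trigonometric polynomials of degree at most $j$ by
\begin{equation}
J_z=-i\partial_\theta,\qquad J_\varphi=j\cos(\theta+\varphi)-\sin(\theta+\varphi)\,\partial_\theta .
\end{equation}
Parity is then the shift by $\pi$. Equation~(\ref{K}) becomes the real diffusion equation $\dot\chi=(\sigma/j)J_\varphi^2\chi$. Its propagator $U$ is a transfer operator of the kind used for products of random $\mathrm{SL}(2,\mathbb R)$ matrices~\cite{comtet}.

Let $\mathcal B$ be a Brownian motion of variance $2\sigma/j$ per unit time. Fix a starting time $\tau_0$ and an integer $n$, and put $\tilde\varphi(s)=\varphi(\tau_0+2\pi n-s)$. Consider the Stratonovich equations
\begin{equation}
d\Theta=-\sin(\Theta+\tilde\varphi)\circ d\mathcal B,\qquad d\ell=\cos(\Theta+\tilde\varphi)\circ d\mathcal B,\qquad \Theta(0)=\theta,\quad\ell(0)=0. \label{sde}
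\end{equation}
It\^o's formula gives
\begin{equation}
[U(\tau_0+2\pi n,\tau_0)v](\theta)=\mathbb E\big[e^{j\ell(2\pi n)}v(\Theta(2\pi n))\big]. \label{FK}
\end{equation}
In particular $U$ preserves positivity. The next estimate is a large deviation bound of Freidlin-Wentzell type~\cite{fw}, adapted to functions $v$ that may be very narrow.

\begin{lemma}\label{harnack}
For every $\eta>0$ there are $r,T_0>0$ with the following property. Let $\sigma$ be sufficiently small, let $T=2\pi n\sigma\in[T_0,T_0+1]$, and let $j$ be large depending on $\sigma$. Then for all $\tau_0$ and $\theta$, and all polynomials $v\ge0$ of degree at most $j$,
\begin{equation}
[U(\tau_0+2\pi n,\tau_0)v](\theta)\ge e^{j(AT-2S-\eta)}\int_{-r}^rv .
\end{equation}
\end{lemma}
\begin{proof}
\emph{Paths.} Put $D(\theta)=B+\rho\sin^2\theta$. For a path $\vartheta(t)$ on $[0,T]$ define
\begin{equation}
\mathcal I[\vartheta]=\int_0^T\frac{\frac14\vartheta'^2+\rho A\sin^2\vartheta}{D(\vartheta)}\,dt .
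\end{equation}
Take $\theta\in[-\pi,\pi]$, and solve $\vartheta'=-2\sqrt{\rho A}\sin\vartheta$ from the initial point $(1-r)\theta$. By Eq.~(\ref{S}) this path has $\mathcal I\le2S$. It lies in $[-r,r]$ after a time $T_0\ge2$ that depends on $r$ but not on $\theta$. Modify it by $O(r)$, using fixed smooth cutoffs on the first and last unit of time. This gives a smooth family of paths $\vartheta_\xi$ from $\theta$ to $\xi\in[-2r,2r]$, with $\mathcal I\le2S+Cr$.

\emph{Controls.} For each of these paths define
\begin{equation}
p=\frac{\rho\sin\vartheta\cos\vartheta+\vartheta'/2}{D(\vartheta)},\qquad \beta(s)=\cos(\vartheta+\tilde\varphi(s))-p\sin(\vartheta+\tilde\varphi(s)),
\end{equation}
where $\vartheta$ and $p$ are evaluated at $t=\sigma s$. Replace $d\mathcal B$ by $2\sigma\beta\,ds$ in Eq.~(\ref{sde}).

Over one period, the means of $\sin^2$, $\sin\cos$ and $\cos^2$ at the argument $\vartheta+\tilde\varphi$ are $D(\vartheta)$, $\rho\sin\vartheta\cos\vartheta$ and $A-\rho\sin^2\vartheta$. Hence $\vartheta$ solves the averaged equation for $\Theta$. First order averaging~\cite{averaging} gives $\Theta(s)=\vartheta(\sigma s)+O(\sigma)$. Using $2\beta\cos-\beta^2=\cos^2-p^2\sin^2$ and $D+\rho\cos^2\vartheta=A$, we also find
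\begin{align}
\ell(2\pi n)-\sigma\int\beta^2ds&=\int_0^T\big(A-\rho\sin^2\vartheta-p^2D\big)dt+O(\sigma)\nonumber\\
&=AT-\mathcal I[\vartheta]-\tfrac12\log\frac{D(\xi)}{D(\theta)}+O(\sigma). \label{gain}
\end{align}
The minimum of $D$ is at zero. Choosing first $r$ and then $\sigma$ small, we make this at least $AT-2S-\eta/3$.

\emph{Fluctuations.} Shift $\mathcal B$ by $2\sigma\int\beta\,ds$ in Eq.~(\ref{FK}). By the Cameron-Martin formula, for every $\xi$ the expectation equals
\begin{equation}
\mathbb E\Big[\exp\Big(j\ell_\xi-j\sigma\!\int\beta^2ds-j\!\int\beta\,d\mathcal B\Big)\,v(\Theta_\xi)\Big], \label{CM}
\end{equation}
where $\Theta_\xi$ and $\ell_\xi$ are the final values of the shifted solution.

As $j\to\infty$ the noise tends to zero on a fixed time interval. The coefficients and their derivatives are bounded uniformly in $\theta$ and $\tau_0$. The usual moment estimates, with Sobolev's inequality in $\xi$~\cite{kunita}, then give convergence in probability, uniformly in $\xi$. The quantities $\Theta_\xi$, $\partial_\xi\Theta_\xi$ and $\ell_\xi$ tend to their deterministic values, and $\int\beta\,d\mathcal B$ tends to zero.

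With probability at least $\frac12$, therefore, three things hold. The exponential in Eq.~(\ref{CM}) is at least $e^{j(AT-2S-\eta/2)}$ for all $\xi$. The range of $\xi\mapsto\Theta_\xi$ covers $[-r,r]$. The derivative $\partial_\xi\Theta_\xi$ is bounded independently of $j$. The last two give $\int v(\Theta_\xi)\,d\xi\ge c\int_{-r}^rv$. Averaging Eq.~(\ref{CM}) over $\xi$ completes the proof.
\end{proof}

\begin{lemma}\label{point}
For every $\eta>0$, every sufficiently small $\sigma>0$ and all large even $N$,
\begin{equation}
|Z(i\sigma,0)|\ge e^{-(S+\eta)N}.
\end{equation}
\end{lemma}
\begin{proof}
The nonnegative $\pi$-periodic polynomials form a closed pointed cone with interior, and $F$ preserves it. By the Perron-Frobenius theorem for cones, $\mu_+$ is positive and has a Floquet solution $\chi_+(\theta,\tau)\ge0$. The eigenvalue $\mu_-$ is dominant for a real operator. It is therefore real and has a real Floquet solution $\chi_-$. Write $\mu_+=e^{2\pi\Gamma}$. Equation~(\ref{FV}) and Lemma~\ref{cone} give, for large $j$,
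\begin{equation}
\Gamma=\sigma j\,(A+O(\sigma)). \label{Gamma}
\end{equation}

We first locate a point where $\chi_+$ is large. Define the periodic function $q$ by $q(\theta,0)=0$ and
\begin{equation}
\partial_\tau q=\cos^2(\theta+\varphi)-A+\rho\sin^2\theta .
\end{equation}
The periodic function $e^{-\Gamma\tau-j\sigma q}\chi_+$ has a positive maximum at some $(\theta_0,\tau_0)$ with $|\theta_0|\le\pi/2$. Its first derivatives vanish there, and its second derivative in $\theta$ is nonpositive. The diffusion equation then gives
\begin{equation}
\Gamma\le\sigma j\,(A-\rho\sin^2\theta_0+C\sigma)+C\sigma .
\end{equation}
Comparison with Eq.~(\ref{Gamma}) shows that $\theta_0=O(\sqrt\sigma)$, so we may assume $|\theta_0|<r/2$. From now on we evaluate $\chi_\pm$ at $\tau_0$ and normalize by $\max_\theta\chi_+=1$. Then $\chi_+(\theta_0)\ge e^{-C\sigma j}$.

Since $\chi_-$ changes sign, we can scale it so that $v=\chi_+-\chi_-$ is nonnegative and vanishes at some point $\theta_*$. We have $v(\theta)+v(\theta+\pi)=2\chi_+(\theta)$, so $v\le2$. After replacing $\chi_-$ by $-\chi_-$ and $\theta_*$ by $\theta_*+\pi$ if necessary, we also have $v(\theta_0)\ge\chi_+(\theta_0)$. Bernstein's inequality $|v'|\le2j$ then gives $\int_{-r}^rv\ge e^{-2C\sigma j}/(4j)$.

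Now propagate $v$ for $n$ periods and evaluate at $\theta_*$, where $\chi_+=\chi_-$. Lemma~\ref{harnack} gives
\begin{equation}
(\mu_+^n-\mu_-^n)\,\chi_+(\theta_*)\ge\frac1{4j}\,e^{j(AT-2S-\eta-2C\sigma)} .
\end{equation}
Here $\chi_+(\theta_*)\le1$ and $\mu_+^n\le e^{j(A+C\sigma)T}$. For small $\sigma$ and large $j$ it follows that
\begin{equation}
1-(\mu_-/\mu_+)^n\ge e^{-j(2S+3\eta/2)} .
\end{equation}
Since $|\mu_-/\mu_+|\le4$, the left side is at most $5n4^n|Z|$. The integer $n$ does not depend on $j$, and the lemma follows.
\end{proof}

\subsection*{Return to real interaction}

We can now prove parts (ii) and (iii) of Theorem~\ref{main}. We use the classical sawtooth construction of Privalov~\cite{garnett}.

Fix a real $d$ and a small $\sigma$. Let $\Delta$ be the open triangle with base $I$ and apex $ig_1$. For large $N$ the set
\begin{equation}
\{g\in\Delta:\operatorname{Im}g>\operatorname{dist}(\operatorname{Re}g,\cG)\}
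\end{equation}
contains $i\sigma$. Let $\Sigma$ be the component containing that point. Let $\omega_\Sigma$ and $\omega_\Delta$ be the harmonic measures of $\Sigma$ and $\Delta$ seen from $i\sigma$.

By case (b), $\log|Z|$ is subharmonic and nonpositive on $\Sigma$. Equation~(\ref{bdry}) therefore gives
\begin{equation}
\int_{\cG}\log n_t\;d\omega_\Sigma\le\log\frac1{|Z(i\sigma,d)|}. \label{key}
\end{equation}

We must check that $\omega_\Sigma$ sees most of $I$. By monotonicity in the domain, $\omega_\Sigma\le\omega_\Delta\le\Pi_\sigma$ on $\cG$. If $g\in\partial\Sigma\cap\Delta$, the open interval with center $\operatorname{Re}g$ and radius $\operatorname{Im}g$ lies in $I\setminus\cG$. The Poisson integral of the indicator of $I\setminus\cG$ is thus at least $\frac12$ at such points. It follows that
\begin{equation}
\omega_\Delta(I)-\omega_\Sigma(\cG)\le\omega_\Sigma(\partial\Sigma\cap\Delta)\le2\,\Pi_\sigma(I\setminus\cG)\longrightarrow0. \label{loss}
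\end{equation}

\emph{Part (iii).} Let $\eta'>0$. Since $\omega_\Delta(I)\to1$ as $\sigma\to0$, we have $\omega_\Sigma(\cG)\ge1-\eta'^2$ for small $\sigma$ and large $N$. Let $\cG'$ be the subset of $\cG$ on which $d\omega_\Sigma/d\Pi_\sigma\ge1-\eta'$. This density is at most one, so $\Pi_\sigma(\cG')\ge1-\eta'$. Equation~(\ref{key}) and Lemma~\ref{point} bound the integral in Eq.~(\ref{mean}) by $(S+\eta')N/(1-\eta')$. Taking $\eta'$ small proves (iii).

\emph{Part (ii).} Fix one small $\sigma$. For $d=0$ the right side of Eq.~(\ref{key}) is at most $CN$, by Lemma~\ref{point}.

For other detunings we use case (a). The function $\log|Z(i\sigma,\cdot)|$ is subharmonic and nonpositive on a fixed neighborhood of $[-d_1,d_1]$, and it is at least $-CN$ at the origin. By the Riesz decomposition and Harnack's inequality, its integral over $[-d_1,d_1]$ is at least $-C'N$. The right side of Eq.~(\ref{key}) is therefore at most $C'N/\eta$ outside a set of detunings of measure $\eta$.

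By Eq.~(\ref{loss}), $d\omega_\Sigma/d\omega_\Delta\ge\frac12$ outside a subset of $I$ whose $\omega_\Delta$-measure tends to zero. Markov's inequality now shows that $n_t\le e^{LN}$ outside a set of $\omega_\Delta$-measure $C_\eta/L+o(1)$. The measure $\omega_\Delta$ does not depend on $N$ and has a positive continuous density inside $I$. For large $L$ and $N$, the exceptional set thus has Lebesgue measure at most $\eta$. This completes the proof of Theorem~\ref{main}.

\subsection*{Arbitrary nonlinearity}

A weaker bound holds whatever the structure of the classical phase space. We use the parameters $\lambda=\kappa N/\Omega_0$ and $s=\Omega_0/\omega_D$, so that $H=s[(1+\epsilon\cos\tau)J_z+\lambda J_x^2/j]$. Here $N$ may be odd.

\begin{theorem}\label{strong}
Fix any real $\epsilon$ and $\lambda$. For almost every $s>0$ there is $C$ such that, for all large $N$, eigenvalues of $F$ in different parity sectors are at least $\exp(-CN^3\log N)$ apart. Consequently every doublet has $n_t\le\pi\exp(CN^3\log N)$.
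\end{theorem}
\begin{proof}
Let $F_\pm$ be the two blocks of $F$, and let $\bar H_\pm$ be those of $\bar H=J_z+\lambda J_x^2/j$. The function
\begin{equation}
\mathcal R(s)=\det\big[(F_+\otimes1-1\otimes F_-)/(2\pi s)\big]
\end{equation}
is entire and is bounded by $e^{CN^3}$ on any fixed disc. Its modulus at $s=0$ is that of the resultant of the characteristic polynomials of $\bar H_\pm$.

In the symmetrized $J_x$ basis these blocks are tridiagonal, with off-diagonal entries $|b_k|\ge1$ for $N\ge4$. Let $p_k$ be the characteristic polynomial of the first $k$ rows and columns, counted from $|J_x|=j$. The three-term recurrence gives
\begin{equation}
|\mathrm{Res}(p_{k+1},p_k)|=|b_k|^{2k}\,|\mathrm{Res}(p_k,p_{k-1})|\ge1 .
\end{equation}
For even $N$ the two characteristic polynomials are $p_{j+1}$ and $p_j$. For odd $N$ both have degree $m=j+\frac12$, and they differ by $\pm mp_{m-1}$. In either case $|\mathcal R(0)|\ge1$.

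Cartan's minimum modulus theorem~\cite{levin} now gives $|\mathcal R|\ge\exp(-CN^3\log N)$ on a fixed disc, outside discs of total radius $N^{-2}$. By the Borel-Cantelli lemma, almost every real $s$ is exceptional for only finitely many $N$. For real $s$, $\mathcal R$ is a product of at most $N^2$ eigenvalue differences, each divided by $2\pi s$. No difference exceeds $2$ in modulus, so the smallest obeys the stated bound.
\end{proof}

\section{Conclusion}
\label{concl}

We have shown that the driven two mode condensate tunnels completely between its period-one resonances in a time at most exponential in the number of atoms. This holds for most parameters in a region that does not shrink as $N$ grows. At exact resonance the averaged Hamiltonian bounds the exponent of the geometric mean time, although the error made by averaging is far larger than the splitting.

Theorem~\ref{main} has several limits. It needs even $N$, and it needs $|g|\le g_1$ for a constant that we have not computed. We do not claim that it reaches the value $g\approx1.17$ used in Ref.~\cite{shm}. For that strength of nonlinearity we have only Theorem~\ref{strong}, which concerns almost every frequency and does not show that an isolated doublet exists.

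Our exponential bounds are also one-sided. They allow the enhancement predicted by resonance-assisted tunneling, and we have not determined whether $S$ is the exact typical exponent. Extending the bound $e^{LN}$ to islands in a large chaotic sea would require a substitute for the dominance established in Lemma~\ref{cone}.

\end{document}
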